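\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fl}{\mathbb{F}l}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\QM}{\mathsf{QM}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ohat}{\widehat{\mathcal{O}}_{\mathrm{vir}}}
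\DeclareMathOperator{\rk}{rk}

\title[Quantum K-theory and the tRS Model via Rigidity]
{Quantum K-theory of $T^*\mathbb{F}l_n$ and the Ruijsenaars-Schneider Model via Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Koroteev, Pushkar, Smirnov and Zeitlin
that the quantum K-theory ring of the cotangent bundle of the complete flag
variety is presented by the trigonometric Ruijsenaars-Schneider Hamiltonians.
A degree bound on the capped vertex forces the relations to exist, and a limit
in the equivariant parameters gives their coefficients. The proof uses neither
the Bethe ansatz nor the quantum difference equation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and Earlier Proofs}
Givental and Kim \cite{GK} found that the relations in the quantum cohomology
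of the complete flag variety $\Fl_n$ are the conservation laws of the Toda
lattice. Givental and Lee \cite{GL} brought the difference Toda lattice into
quantum K-theory. For the cotangent bundle $T^*\Fl_n$ the relevant system is the
trigonometric Ruijsenaars-Schneider (tRS) model. This was predicted from gauge
theory \cite{GaK,BKK}, and a presentation of the ring was conjectured in
\cite{RTV}. Koroteev, Pushkar, Smirnov and Zeitlin \cite{KPSZ} proved it for the
ring defined by quasimap counts, following \cite{PSZ}.

Their proof passes through the XXZ spin chain. The quantum difference equation
and the $q\to1$ asymptotics of a contour integral give the nested Bethe
equations. These are turned into a $Q\widetilde Q$-system, which is solved by
discrete Wronskians. The last Wronskian is then identified with the
characteristic polynomial of the tRS Lax matrix. The algebraic half of this
argument was later recast in terms of $q$-opers \cite{KSZ}.

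Another route is to show first that the vertex function is an eigenfunction of
the Macdonald operators, and then to let $q\to1$. Equations of this kind, in the
K\"ahler or the equivariant parameters, have been obtained from the tableau
formula for Macdonald polynomials \cite{BFS}, from contour integrals
\cite{KZ,K}, and by Tamagni from nonabelian shift operators and wall-crossing
(see \cite[Section 7.1]{BD}).

\subsection{Main Result and Plan of the Paper}
We give a direct proof of the following result, which is Theorem 2a
(Theorem 4.9) of \cite{KPSZ}. The formulas are in Theorem \ref{th:main}.

\medskip
\noindent{\bf Theorem.} {\it The equivariant quantum K-theory ring of $T^*\Fl_n$
is generated by the momenta of the $n$-body tRS model and their inverses. Its
defining relations equate the tRS Hamiltonians with the elementary symmetric
functions of the equivariant parameters.}
\medskip

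The theorem holds for all $n$, with no localization in the equivariant
parameters $a_1,\dots,a_n,\hbar$. The idea is a count of dimensions. Let
$x_1,\dots,x_n$ be the tautological line bundles, and let $I$ run over the
$r$-element subsets of $\{1,\dots,n\}$. At a fixed point, the quantum
deformations of the $\binom nr$ classes $x_I=\prod_{i\in I}x_i$ and of the
constant class $e_r(a)$ all lie in the span of the $\binom nr$ monomials $a_I$.
So they satisfy a linear relation whose coefficients do not depend on $a$. The
coefficient of $x_I$ may then be computed in a limit where $a_I$ dominates the
other monomials, and it is the tRS coefficient.

Section \ref{sec:qk} recalls the definitions and lists the general facts about
quasimaps that we take from \cite{CKM,O}. No result proved in \cite{KPSZ} is
used. Section \ref{sec:flags} contains the two steps just described. Section
\ref{sec:trs} deduces the presentation. As corollaries it recovers the
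description of the spectrum by the Lax matrix \cite[Theorem 4.6]{KPSZ} and the
Bethe equations for complete flags. We do not treat partial flags.

\subsection{Sources of the Method}
Combining properness with bounds on weights is the rigidity method, developed
for quasimaps by Okounkov \cite{O} and applied to capped vertices there and in
\cite{AO}. Lemma \ref{lem:rigid} is an argument of this type. Okounkov also
showed that a vertex function tends, at infinity of the torus, to the vertex
function of the fixed locus. Dinkins and Smirnov factored such limits into
$q$-binomial series \cite{DS1} and related their descendents to Macdonald
operators \cite{DS2}. Lemma \ref{lem:limit} is an elementary case of these
results, which we prove directly. Lemma \ref{lem:mult} is a standard
degeneration argument (compare \cite{PSZ,SZ}), and the passage from relations to
a presentation is the usual Nakayama argument (compare \cite{GMS}). What is
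added here is the observation that rigidity produces the relations, so that this
limit is all one has to compute.

\section{Quasimaps and Quantum K-theory}\label{sec:qk}

\subsection{The Classical Ring}
Write $[k]=\{1,\dots,k\}$, and $y_I=\prod_{i\in I}y_i$ for any variables $y_i$.
Let $V_k=\CC^k$ and $W=V_n$. The variety $X=T^*\Fl_n$ is the symplectic
reduction of $T^*\bigoplus_{k=1}^{n-1}\mathrm{Hom}(V_{k+1},V_k)$ by
$\prod_{k<n}GL(V_k)$, where stability means that the maps $V_{k+1}\to V_k$ are
surjective. It carries an action of $GL(W)\times\CC^\times_\hbar$, with maximal
torus $\sT=\sA\times\CC^\times_\hbar$. We have $W=a_1+\dots+a_n$ and
$$
TX=P+\hbar P^*,\qquad P=\sum_{k=1}^{n-1}(V_{k+1}^*-V_k^*)\otimes V_k .
$$
Put $x_k=\Lambda^kV_k\otimes\Lambda^{k-1}V_{k-1}^*$ for $k\in[n]$. The fixed
points of $\sA$ are indexed by $w\in S_n$, and
\begin{equation}\label{eq:fixed}
V_k|_w=\sum_{i\le k}a_{w(i)},\qquad x_k|_w=a_{w(k)},\qquad
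P|_w=\sum_{i<j}a_{w(i)}/a_{w(j)} .
\end{equation}
Let $o$ be the fixed point $w=\mathrm{id}$. We extend scalars to
$R=\CC[a_1^{\pm1},\dots,a_n^{\pm1},\hbar^{\pm1/2}]$. The projective bundle
theorem gives
\begin{equation}\label{eq:borel}
K_\sT(X)=R[x_1^{\pm1},\dots,x_n^{\pm1}]\big/\big(e_r(x)-e_r(a),\ r\in[n]\big).
\end{equation}
This is a free $R$-module of rank $n!$, and its elements are determined by their
restrictions to the fixed points.

A \emph{descendent} is an $R$-linear combination of representations of
$\prod_{k<n}GL(V_k)$. For example, $\Lambda^rV_k$ and $e_r(x_1,\dots,x_k)$ are in
general different descendents, although they have the same class on $X$.

\subsection{Quasimaps and Their Virtual Structure}
A quasimap from a curve $\cC$ to $X$ consists of vector bundles $\sV_k$ of rank
$k$, with $\sV_n=W\otimes\cO_\cC$, and maps $\sV_{k+1}\to\sV_k$ and
$\sV_k\to\hbar\sV_{k+1}$. The maps satisfy the moment map equations and are
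stable outside a finite set of \emph{singular} points. The degree is
$\bd=(\deg\sV_k)\in\ZZ_{\ge0}^{n-1}$. It is recorded by K\"ahler parameters
$$
z_k=\zeta_k/\zeta_{k+1},\qquad\text{so that}\quad
\zeta_i/\zeta_j=z_i\cdots z_{j-1}\quad\text{for } i<j .
$$

Let $\QM^\bd_{\rm ns}$ be the space of quasimaps from a parametrized $\PP^1$
which are nonsingular at $\infty$. In the space $\QM^\bd_{\rm rel}$ of stable
quasimaps relative to $\infty$, a chain of unparametrized rational curves may be
attached to $\PP^1$ at that point. The marking $\infty$ then moves to the last
curve of the chain, and both it and the nodes are nonsingular. Each space has an
evaluation map $\ev_\infty$ to $X$ and an action of
$GL(W)\times\CC^\times_\hbar\times\CC^\times_q$. The last factor rotates $\PP^1$,
and $q$ denotes the weight of the local coordinate at $0$.

These spaces are Deligne-Mumford stacks with equivariant perfect obstruction
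theories \cite{CKM,O}. Let $\sP$ be obtained from $P$ by substituting $\sV_k$ for
$V_k$. Relative to the moduli of domains, the virtual tangent space is
$$
T^\vir=H^\bullet(\cC,\sP+\hbar\sP^*).
$$
The moduli of domains add a smoothing line for each node, and subtract a line of
weight zero for each unparametrized component.

Since $\cC$ is a chain, $\omega_\cC(0+\infty)$ is trivialized by the unique
section with residue $1$ at $0$. With $\sH=H^\bullet(\cC,\sP)$, Serre duality
therefore gives the equivariant identity
\begin{equation}\label{eq:serre}
T^\vir=\sH-\hbar\sH^*+\hbar\,(\sP|_0+\sP|_\infty)^* .
\end{equation}
Quasimaps are counted with the symmetrized virtual structure sheaf
$$
\Ohat=\cO_\vir\otimes(\det T^\vir)^{-1/2}\otimes K_X^{-1/2},
\qquad K_X=\hbar^{-n(n-1)/2}.
$$
We have $\det\sP=\sD^2(\det W)^{1-n}$, where $\sD=\bigotimes_{k<n}\det\sV_k$. By
\eqref{eq:serre}, the square root is
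$(\det\sH)^{-1}\,\sD|_0\,\sD|_\infty\,(\det W)^{1-n}$ times a power of
$\hbar^{1/2}$. In particular it is $GL(W)$-equivariant.

\medskip
\noindent{\bf Remark.} The constant $K_X^{-1/2}$ normalizes the counts in degree
zero and absorbs the twist of the bilinear form in \cite{KPSZ}. That paper also
includes a factor $q^{\deg\sP/2}$, which replaces $z_k$ by $qz_k$ and does not
affect the ring. In \cite{O} the corresponding factor is $\sD|_\infty/\sD|_0$.
This is a descendent times a line bundle pulled back from $X$, so the facts
quoted below hold with or without it.

\subsection{Vertex Functions and the Quantum Product}
The \emph{bare} and \emph{capped vertices} with descendent $\tau$ are
\begin{align*}
V^{(\tau)}&=\sum_\bd z^\bd\,\ev_{\infty*}
 \big(\QM^\bd_{\rm ns},\ \Ohat\otimes\tau(\sV|_0)\big),\\
\hat V^{(\tau)}&=\sum_\bd z^\bd\,\ev_{\infty*}
 \big(\QM^\bd_{\rm rel},\ \Ohat\otimes\tau(\sV|_0)\big),
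\end{align*}
the first being defined by localization. Quasimaps relative to two points
define the gluing operator $\mathbf G=1+O(z)$. Quasimaps relative to three points
define the quantum product
$$
\alpha\circledast\beta=\sum_\bd z^\bd\,\ev_{\infty*}\big(\QM^\bd_{{\rm rel}\,0,1,\infty},\
\Ohat\otimes\ev_0^*\mathbf G^{-1}\alpha\otimes\ev_1^*\mathbf G^{-1}\beta\big).
$$
The ring $QK_\sT(X)$ is $K_\sT(X)[[z]]$ with this $R[[z]]$-bilinear product.

Besides virtual localization, we use three facts which hold for every Nakajima
variety. See \cite{CKM} and \cite[Sections 6.4, 6.5, 7.4]{O}.
\begin{enumerate}
\item[(A)] \emph{Properness.} Evaluation at a relative point is proper. Hence
$\hat V^{(\tau)}\in K_\sT(X)[q^{\pm1}][[z]]$, and its constant term in $z$ is the
class of $\tau$.
\item[(B)] \emph{Degeneration.} If the base curve degenerates to a nodal curve,
a count equals the contraction of the counts on the components, taken relative
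to the nodes, with $\mathbf G^{-1}$ inserted at each node.
\item[(C)] \emph{Capping.} Localization for $\CC^\times_q$ gives
$\hat V^{(\tau)}=\Psi V^{(\tau)}$, where $\Psi=1+O(z)$ is a linear operator on
localized K-theory which does not depend on $\tau$.
\end{enumerate}
By (A) we may define the \emph{quantum tautological class}
$\hat\tau=\hat V^{(\tau)}|_{q=1}\in QK_\sT(X)$.

\begin{lemma}\label{lem:mult}
For all descendents, $\widehat{\tau\tau'}=\hat\tau\circledast\widehat{\tau'}$.
\end{lemma}

\begin{proof}
Count quasimaps relative to $\infty$, with $\tau$ inserted at $0$ and $\tau'$ at
$c\in\mathbb A^1$. In each degree these counts are the restrictions of one class
in $K_\sT(X\times\mathbb A^1)=K_\sT(X)$, so they do not depend on $c$. For $c=0$
we get $\widehat{\tau\tau'}$. For $c=1$, degenerate $\PP^1$ to a central
component containing $\infty$ with two tails, each carrying one insertion. The
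tails contribute $\hat\tau$ and $\widehat{\tau'}$, so (B) gives
$\hat\tau\circledast\widehat{\tau'}$.
\end{proof}

\section{Computations for Complete Flags}\label{sec:flags}

Fix $1\le r\le k\le n$. The letters $I,J$ denote $r$-element subsets of $[n]$.
For $\sigma\in\ZZ^n$ with distinct entries, we shall substitute
\begin{equation}\label{eq:sigma}
a_i=t^{\sigma_i}\quad\text{and let}\quad t\to\infty .
\end{equation}
The cocharacter $\sigma$ has the same fixed points on $X$ as $\sA$. We write
$\Lambda^\bullet=\sum_i(-1)^i\Lambda^i$.

\subsection{Rigidity of the Capped Vertex}
Let $B=\CC[\hbar^{\pm1/2},q^{\pm1}][[z]]$. This ring does not involve the
parameters $a_i$.

\begin{lemma}\label{lem:rigid}
If $\tau=x_I$ or $\tau=\Lambda^rV_k$, then
$\hat V^{(\tau)}|_o\in\bigoplus_J B\,a_J$.
\end{lemma}

\begin{proof}
Let $f$ be the coefficient of $z^\bd$ in $\hat V^{(\tau)}|_o$. By (A) it is a
Laurent polynomial in $a$. We claim that for every substitution
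\eqref{eq:sigma},
\begin{equation}\label{eq:bound}
f=O(t^\mu),\qquad \mu=\max_J\sum_{j\in J}\sigma_j .
\end{equation}
This suffices. If an exponent of $f$ lay outside the convex hull of the
exponents of the $a_J$, a generic separating $\sigma$ would violate
\eqref{eq:bound}. A lattice point of that hull has entries $0$ and $1$ with sum
$r$, so it is the exponent of some $a_J$.

By virtual localization for $\sigma$, the specialization of $f$ is
$$
K_X^{-1/2}\sum_Z\chi\bigg(Z,\ \cO_{Z,\vir}\otimes\tau(\sV|_0)\otimes
\frac{(\det T^\vir)^{-1/2}}{\Lambda^\bullet(T^\vir_{\rm mov})^*}\otimes
\frac{\Lambda^\bullet T_o^*X}{\prod_\psi(1-\psi^{-1})}\bigg).
$$
Here $Z$ runs over the components of the fixed locus over $o$, which are proper,
and $\psi$ runs over the node smoothing lines of nonzero weight. We expand each
factor at $t=\infty$, allowing fractional powers of $t$.

For a class $E=\sum_m t^mE_m$ on $Z$, put $|E|=\frac12\sum_m|m|\rk E_m$. This
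number is additive in $E$, and is unchanged by dualizing or multiplying by
$\hbar$. A Chern root $y$ of weight $m\ne0$ contributes
$(y^{1/2}-y^{-1/2})^{-1}$ to $(\det E)^{-1/2}/\Lambda^\bullet E_{\rm mov}^*$. This
contribution has order $t^{-|m|/2}$ and an invertible leading coefficient, so
the whole quotient has order $t^{-|E|}$. The factors $(1-\psi^{-1})^{-1}$ are
$O(1)$. Finally, $\Lambda^\bullet T_o^*X$ has order $t^N$, where
$N=\sum_{i<j}|\sigma_i-\sigma_j|$. It remains to show that $\tau(\sV|_0)=O(t^\mu)$
and $|T^\vir|=N$.

Take a quasimap in $Z$. The cocharacter may rotate the attached chain, but it
fixes the parametrized component pointwise. On that component the weights of the
bundles $\sV_l$ are therefore constant, and the nonsingular points map to a
single fixed point $w$, possibly different from $o$. So the weights of
$\sV_l|_0$ are those of $V_l|_w$. By \eqref{eq:fixed}, each weight of
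$\tau(\sV|_0)$ is the weight of some $a_J$, and $|\sP|_0|=N/2$ whatever $w$ is.
Likewise $|\sP|_\infty|=N/2$. The terms $\sH$ and $-\hbar\sH^*$ of
\eqref{eq:serre} make opposite contributions to $|T^\vir|$. Hence $|T^\vir|=N$.
\end{proof}

\subsection{A Limit of the Bare Vertex}
For $d\in\ZZ$ let $(y)_d=\prod_{l\ge0}(1-q^ly)/(1-q^{l+d}y)$. Let
$m=(m_{ij})_{1\le i<j\le n}$ run over the arrays of nonnegative integers, and put
$d_{l,i}=\sum_{j>l}m_{ij}$ for $i\le l\le n$. Denote by $\tau(m)$ the character of
the descendent $\tau$ evaluated at
\begin{equation}\label{eq:fibre}
V_l=\sum_{i\le l}a_i\,q^{-d_{l,i}} .
\end{equation}

\begin{lemma}\label{lem:limit}
We have $V^{(\tau)}|_o=\sum_m C_m\,\tau(m)$, where $C_m$ does not depend on $\tau$
and is the product of $\prod_{i<j}(\zeta_i/\zeta_j)^{m_{ij}}$ and a rational
function of $a,\hbar,q$. In the limit \eqref{eq:sigma},
$$
C_m\longrightarrow\prod_{i<j}\frac{(\hbar)_{m_{ij}}}{(q)_{m_{ij}}}\,y_{ij}^{m_{ij}},
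\qquad
y_{ij}=\begin{cases}
q\hbar^{-1}\zeta_i/\zeta_j&\text{if }\sigma_i>\sigma_j,\\
\zeta_i/\zeta_j&\text{if }\sigma_i<\sigma_j.
\end{cases}
$$
\end{lemma}

\begin{proof}
An $\sA$-fixed quasimap with value $o$ at $\infty$ has value $o$ at every
nonsingular point. So the maps $\sV_l\to\hbar\sV_{l+1}$ vanish, each
$\sV_l=\bigoplus_{i\le l}a_i\sL_{l,i}$ is a sum of line bundles, and the
remaining data are chains of maps
$$
\cO=\sL_{n,i}\to\sL_{n-1,i}\to\dots\to\sL_{i,i}
$$
which are invertible at $\infty$. Such data amount to the zero divisors of these
maps, which are arbitrary effective divisors in $\mathbb A^1$. Let $m_{ij}$ be
the degree of the divisor of $\sL_{j,i}\to\sL_{j-1,i}$. The component
$\prod_{i<j}\mathrm{Sym}^{m_{ij}}\mathbb A^1$ has a single reduced
$\CC^\times_q$-fixed point. There $\sL_{l,i}=\cO(d_{l,i}\cdot0)$, so the fibres at
$0$ are \eqref{eq:fibre}, and $z^\bd=\prod_{i<j}(\zeta_i/\zeta_j)^{m_{ij}}$.

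By localization, $C_m/z^\bd$ is the product of $(y^{1/2}-y^{-1/2})^{-1}$ over the
weights $y$ of $T^\vir-T_oX$, taken with multiplicity. For all $d\in\ZZ$ we have
$H^\bullet(\cO(d\cdot0))-1=(1-q^{-d})/(q-1)$. Hence a summand $b\,\cO(d\cdot0)$ of
$\sP$, together with its partner in $\hbar\sP^*$, contributes
$$
\{b\}_d=\kappa^d\,\frac{(\hbar/b)_d}{(q/b)_d},\qquad \kappa=-q^{1/2}\hbar^{-1/2},
$$
and a subtracted summand contributes the inverse. Observe that
$\{b\}_d\to\kappa^{d}$ as $b\to\infty$, and $\{b\}_d\to\kappa^{-d}$ as $b\to0$.

The summands with $b=1$ give $\prod_{i<j}\{1\}_{m_{ij}}$. For $i<j$, the summands
with $b=a_i/a_j$ and those with $b=a_j/a_i$ have total degrees
\begin{align*}
\sum_{l=j-1}^{n-1}(d_{l,i}-d_{l+1,j})-\sum_{l=j}^{n-1}(d_{l,i}-d_{l,j})&=d_{j-1,i},\\
\sum_{l=j}^{n-1}(d_{l,j}-d_{l+1,i})-\sum_{l=j}^{n-1}(d_{l,j}-d_{l,i})&=d_{j,i},
\end{align*}
respectively. The difference is $m_{ij}$. So these summands together tend to
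$\kappa^{m_{ij}}$ if $\sigma_i>\sigma_j$, and to $\kappa^{-m_{ij}}$ otherwise.
Multiplying by $\{1\}_{m_{ij}}$ and using $\kappa^2=q/\hbar$ gives the result.
\end{proof}

The limit is summed by the $q$-binomial series. Comparing coefficients gives its
functional equation:
\begin{equation}\label{eq:qbin}
\phi(y)=\sum_{d\ge0}\frac{(\hbar)_d}{(q)_d}\,y^d,\qquad
\frac{\phi(y)}{\phi(qy)}=\frac{1-\hbar y}{1-y}.
\end{equation}

\subsection{Relations among Descendents}

\begin{proposition}\label{prop:rel}
We have $\hat V^{(\Lambda^rV_k)}=\sum_{I\subset[k]}c_I\,\hat V^{(x_I)}$, where
\begin{equation}\label{eq:c}
c_I=\prod_{\substack{i<j\le k\\ i\in I,\ j\notin I}}
\frac{1-\hbar^{-1}\zeta_i/\zeta_j}{1-\zeta_i/\zeta_j}
\prod_{\substack{i<j\le k\\ i\notin I,\ j\in I}}
\frac{1-\hbar\,\zeta_i/\zeta_j}{1-\zeta_i/\zeta_j}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:rigid}, the elements $\hat V^{(x_J)}|_o=a_J+O(z)$ form a basis
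of the $B$-module $\bigoplus_JBa_J$, and this module contains
$\hat V^{(\Lambda^rV_k)}|_o$. So there are $c_J\in B$ such that
$\hat V^{(\Lambda^rV_k)}-\sum_Jc_J\hat V^{(x_J)}$ vanishes at $o$. The $c_J$ do not
involve $a$, so this difference is $GL(W)$-equivariant. Since $S_n$ permutes the
fixed points transitively, it vanishes at all of them, and hence is zero. By (C),
\begin{equation}\label{eq:bare}
V^{(\Lambda^rV_k)}|_o=\sum_Jc_J\,V^{(x_J)}|_o .
\end{equation}

It remains to find the coefficients. Write $J(i)=1$ for $i\in J$ and $J(i)=0$
otherwise. From \eqref{eq:fibre},
$$
(\Lambda^rV_k)(m)=\sum_{J\subset[k]}a_J\prod_{i<j,\ j>k}q^{-J(i)m_{ij}},\qquad
x_J(m)=a_J\prod_{i<j}q^{(J(j)-J(i))m_{ij}} .
$$
Fix $I$ and choose $\sigma$ whose $r$ largest entries are in the positions $I$.
Then $a_J/a_I\to0$ for $J\neq I$. Divide \eqref{eq:bare} by $a_I$ and apply Lemma
\ref{lem:limit}; each power of $z$ involves only finitely many $m$. The right
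side tends to
$$
c_I\prod_{i<j}\phi\big(q^{I(j)-I(i)}y_{ij}\big).
$$
If $I\not\subset[k]$, the left side tends to $0$, so $c_I=0$. If $I\subset[k]$, it
tends to
$$
\prod_{i<j\le k}\phi(y_{ij})\prod_{i<j,\ j>k}\phi\big(q^{-I(i)}y_{ij}\big).
$$
The factors with $j>k$ cancel, and so do those with $I(i)=I(j)$. This leaves
$$
c_I=\prod_{\substack{i<j\le k\\ i\in I,\ j\notin I}}
\frac{\phi(q\hbar^{-1}\zeta_i/\zeta_j)}{\phi(\hbar^{-1}\zeta_i/\zeta_j)}
\prod_{\substack{i<j\le k\\ i\notin I,\ j\in I}}
\frac{\phi(\zeta_i/\zeta_j)}{\phi(q\,\zeta_i/\zeta_j)},
$$
which is \eqref{eq:c} by \eqref{eq:qbin}.
\end{proof}

\section{The tRS Presentation}\label{sec:trs}

\subsection{Generators and Relations}
The $k$-body tRS Hamiltonians with coordinates $\zeta_i$ and momenta $p_i$ are
$$
H^{(k)}_r=\sum_{\substack{I\subset[k]\\|I|=r}}\
\prod_{\substack{i\in I\\ j\in[k]\setminus I}}
\frac{\hbar^{-1/2}\zeta_i-\hbar^{1/2}\zeta_j}{\zeta_i-\zeta_j}\ \prod_{i\in I}p_i .
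$$
We expand them as power series in $z$ and write $H_r=H_r^{(n)}$. As in
\cite{KPSZ}, put $\sa_i=\hbar^{n/2}a_i$.

\begin{theorem}\label{th:main}
There is an isomorphism of $R[[z]]$-algebras
$$
\frac{\CC[\sa_1^{\pm1},\dots,\sa_n^{\pm1},\hbar^{\pm1/2},p_1^{\pm1},\dots,p_n^{\pm1}]
[[z_1,\dots,z_{n-1}]]}{\big(H_1-e_1(\sa),\ \dots,\ H_n-e_n(\sa)\big)}
\ \cong\ QK_\sT(T^*\Fl_n)
$$
which sends $p_i$ to
$\hbar^{i-1/2}\,\widehat{\Lambda^iV_i}\circledast\widehat{\Lambda^{i-1}V^*_{i-1}}$.
For all $1\le r\le k\le n$, it sends $H^{(k)}_r$ to
$\hbar^{kr/2}\,\widehat{\Lambda^rV_k}$.
\end{theorem}

\begin{proof}
Put $p_i=\hbar^{i-1/2}x_i$, so that the ring in the numerator is
$S=R[x^{\pm1}][[z]]$. Define
$$
\Phi:S\to QK_\sT(X),\qquad
\Phi\Big(\sum_\bd z^\bd\tau_\bd\Big)=\sum_\bd z^\bd\,\widehat{\tau_\bd}.
$$
By Lemma \ref{lem:mult}, $\Phi$ is multiplicative and takes the stated value on
$p_i$. Modulo $z$ it is the surjection \eqref{eq:borel}, so it is surjective by
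$z$-adic completeness. In particular $\Phi(1)=\hat1$ is the unit.

The factor of $H_r^{(k)}$ indexed by $i\in I$ and $j\in[k]\setminus I$ equals
$\hbar^{\mathrm{sgn}(j-i)/2}$ times the factor of \eqref{eq:c} indexed by the same
two elements. These exponents add up to $\frac12\sum_{i\in I}(k+1-2i)$. Hence
$$
H_r^{(k)}=\hbar^{kr/2}\sum_{I\subset[k]}c_I\,x_I ,
$$
and Proposition \ref{prop:rel} at $q=1$ gives
$\Phi(H^{(k)}_r)=\hbar^{kr/2}\widehat{\Lambda^rV_k}$. For $k=n$ the descendent
$\Lambda^rV_n$ is the scalar $e_r(a)$. So $\rho_r=H_r-e_r(\sa)$ lies in
$\ker\Phi$.

Modulo $z$ we have $\rho_r=\hbar^{nr/2}(e_r(x)-e_r(a))$. Let $f\in\ker\Phi$ have
order $s$ in $z$. The coefficients of its terms of degree $s$ vanish in
$K_\sT(X)$. By \eqref{eq:borel} there are $g_r\in S$, homogeneous of degree $s$ in
$z$, such that $f-\sum_rg_r\rho_r$ has order greater than $s$. This element is
again in $\ker\Phi$. Repeating the step and summing the corrections shows that
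$f\in(\rho_1,\dots,\rho_n)$.
\end{proof}

\subsection{Lax Matrix and Bethe Equations}
The main theorem is now proved. We end by translating it into the other forms
found in \cite{KPSZ}, using standard determinant identities. Put
$$
D_k(u)=\det\Big(\zeta_i^{j-1}\big(\hbar^{j-\frac{k+1}2}u-p_i\big)\Big)_{i,j\in[k]},
\qquad \Delta_k=\prod_{i<j\le k}(\zeta_j-\zeta_i),
$$
with $D_0=\Delta_0=1$. The tRS Lax matrix is
$$
L_{ij}=p_i\prod_{l\ne j}\frac{\hbar^{-1/2}\zeta_i-\hbar^{1/2}\zeta_l}{\zeta_j-\zeta_l},
\qquad i,j\in[n].
$$
We have
\begin{equation}\label{eq:det}
\frac{D_k(u)}{\Delta_k}=\sum_{r=0}^k(-1)^rH_r^{(k)}u^{k-r},\qquad
\frac{D_n(u)}{\Delta_n}=\det(u-L).
\end{equation}
Indeed, let $v(y)=(1,y,\dots,y^{k-1})$. Row $i$ of the matrix defining $D_k$ is
$\hbar^{(1-k)/2}u\,v(\hbar\zeta_i)-p_iv(\zeta_i)$. Multilinearity and the
Vandermonde formula give the first identity. For $k=n$, Lagrange interpolation
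gives $\sum_jL_{ij}v(\zeta_j)=\hbar^{(n-1)/2}p_i\,v(\zeta_i/\hbar)$. So the product
of $u-L$ with the Vandermonde matrix has entries
$\zeta_i^{j-1}(u-\hbar^{(n+1)/2-j}p_i)$. Multiplying column $j$ by
$\hbar^{j-(n+1)/2}$ for every $j$ preserves the determinant and gives the second
identity.

\medskip
\noindent{\bf Remark.} In \cite{KPSZ} the relations $H_r=e_r(\sa)$ are written with
denominators cleared, as the coefficients of
$D_n(u)-\Delta_n\prod_i(u-\sa_i)$. By \eqref{eq:det} these are
$\pm\Delta_n\rho_r$. The factor $\Delta_n$ is the unit
$\prod_{i<j}(1-\zeta_i/\zeta_j)$ times a monomial in $\zeta$, and the monomial must
be discarded. Otherwise, for $\zeta_n=1$ and $n\ge3$, the quotient would have
$z$-torsion, which $K_\sT(X)[[z]]$ does not.
\medskip

Let $\mathbb K$ be the fraction field of $R$, and let $\Omega$ be any field
containing $\mathbb K[[z]]$.

\begin{corollary}\label{cor:lax}
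Over $\Omega$, the operators of quantum multiplication by $p_1,\dots,p_n$ are
diagonalizable with simple joint spectrum. Taking eigenvalues is a bijection
from their joint eigenlines to the solutions $p\in\Omega^n$ of
$\det(u-L)=\prod_i(u-\sa_i)$.
\end{corollary}

\begin{proof}
By \eqref{eq:det} the equations are $\rho_1=\dots=\rho_n=0$. At $z=0$ they have
the $n!$ solutions $x_i=a_{w(i)}$, where the Jacobian is a nonzero multiple of a
Vandermonde determinant. Hensel's lemma lifts these to $n!$ isolated solutions
with entries in $\mathbb K[[z]]^\times$. Since $\rho_r$ has degree $r$ in $p$,
B\'ezout's inequality bounds the number of irreducible components of the
solution set by $n!$, so there are no other solutions. By Theorem \ref{th:main},
the solutions give $n!$ distinct characters of the $n!$-dimensional algebra
$QK_\sT(X)\otimes_{R[[z]]}\Omega$. This algebra is therefore $\Omega^{n!}$, and its
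factors are the joint eigenlines.
\end{proof}

\begin{corollary}
Fix a joint eigenline, and let $Q_k(u)$ be the eigenvalue on it of the Baxter
operator $\sum_r(-1)^r\hbar^{kr/2}u^{k-r}\widehat{\Lambda^rV_k}$. For $1\le k<n$,
every root $s$ of $Q_k$ satisfies the XXZ Bethe equation
\begin{multline*}
\zeta_k\,Q_{k-1}(\hbar^{-1/2}s)\,Q_k(\hbar s)\,Q_{k+1}(\hbar^{-1/2}s)\\
=-\zeta_{k+1}\,Q_{k-1}(\hbar^{1/2}s)\,Q_k(\hbar^{-1}s)\,Q_{k+1}(\hbar^{1/2}s).
\end{multline*}
\end{corollary}

\begin{proof}
By Theorem \ref{th:main} and \eqref{eq:det}, $Q_k=D_k/\Delta_k$. Let
$\widetilde D_k$ be $D_k$ with $(\zeta_k,p_k)$ replaced by
$(\zeta_{k+1},p_{k+1})$. As in \cite{KPSZ}, apply the Desnanot-Jacobi identity to
the last two rows and the two outer columns of the matrix defining $D_{k+1}$.
After cancelling $\zeta_1\cdots\zeta_{k-1}$, it reads
$$
D_{k-1}(u)D_{k+1}(u)=\zeta_{k+1}\widetilde D_k(\hbar^{1/2}u)D_k(\hbar^{-1/2}u)
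-\zeta_k\widetilde D_k(\hbar^{-1/2}u)D_k(\hbar^{1/2}u).
$$
Put $u=\hbar^{\pm1/2}s$ and eliminate $\widetilde D_k(s)$.
\end{proof}

\noindent{\bf Remark.} The compact limit can be read from \eqref{eq:c}. If
$\hbar\to\infty$ with $z_i^\sharp=\hbar z_i$ fixed, then $c_I$ tends to the product
of $1-z_i^\sharp$ over those $i\ge1$ with $i\notin I$ and $i+1\in I$. The relations
$\sum_Ic_Ix_I=e_r(a)$ become the difference Toda relations of
\cite[Section 5]{KPSZ}.

\end{document}
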